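# Criteria for φ- and ψ-mixing of piecewise monotonic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which weakly mixing interval maps satisfying Rychlik's conditions are φ-mixing, in each direction of time. Under bounded distortion we also determine which are ψ-mixing. Reverse φ-mixing is always exponential. The other two properties are exponential under Hölder distortion, and can be arbitrarily slow without it. For AFU maps with infinitely many branches, big images, ψ-mixing and φ-mixing are three different properties. For "Japanese" continued fractions they coincide, and they hold on a meagre null set of parameters of Hausdorff dimension 1 in every interval.

## §0 Introduction

### Measures of dependence

For sub-σ-algebras $\mathcal A,\mathcal B$ of a probability space, put
$$\phi_+(\mathcal A,\mathcal B):=\sup|P(B|A)-P(B)|,\qquad \psi(\mathcal A,\mathcal B):=\sup\Big|\frac{P(A\cap B)}{P(A)P(B)}-1\Big|,$$
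where $A\in\mathcal A$ and $B\in\mathcal B$ have positive probability. Put $\phi_-(\mathcal A,\mathcal B):=\phi_+(\mathcal B,\mathcal A)$.

Given a stationary process $(X_t)$ and $\xi=\phi_+,\phi_-,\psi$, let $\xi(n)$ be the value of $\xi$ on $\sigma(X_t:t\le0)$ and $\sigma(X_t:t>n)$. The process is *$\xi$-mixing* if $\xi(n)\to0$. See [Br3] for a survey.

We use two theorems of Bradley. Both concern stationary processes which are mixing in the sense of ergodic theory.

* **(B1)** [Br1] If $\phi_+(n)<1$ for some $n$, then the process is $\phi_+$-mixing.
* **(B2)** [Br2] If, for some $n$, the ratios $P(A\cap B)/(P(A)P(B))$ occurring in $\psi(n)$ are bounded away from $0$ and $\infty$, then the process is $\psi$-mixing.

These theorems give no rates, and for general processes the convergence can be arbitrarily slow ([K-O], [Br2]).

### Piecewise monotonic maps

We keep the terminology of Aaronson and Nakada [A-N]. Let $X=[0,1]$, with Lebesgue measure $m$. A *PM map* $(X,T,\alpha)$ is strictly monotonic and absolutely continuous on each member of a finite or countable partition $\alpha$ of $X$ (mod $m$) into open intervals. Inclusions, inequalities between functions, suprema and infima are understood mod $m$.

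The nonempty members of $\alpha_k:=\bigvee_{i<k}T^{-i}\alpha$, $k\ge1$, are the *cylinders*, and $\alpha_0:=\{X\}$. The *image* of $a\in\alpha_k$ is the interval $T^ka$. For $a\in\alpha_k$ and $b\in\alpha_n$ we write $ab:=a\cap T^{-k}b$. Let $v_a:T^ka\to a$ be the inverse of $T^k|_a$, and let $v_a'$ denote the modulus of its derivative. The transfer operator is given by
$$\widehat T^kg=\sum_{a\in\alpha_k}1_{T^ka}\,v_a'\;g\circ v_a .$$

### RU maps

A PM map is an *RU map* if
$$\beta:=\inf|T'|>1\quad\text{(U)},\qquad\qquad\sum_{A\in\alpha}\|1_{TA}v_A'\|_{BV}<\infty\quad\text{(R)},$$
where $\|g\|_{BV}=\|g\|_\infty+\bigvee_Xg$. Members of $\alpha_k$ then have length at most $\beta^{-k}$. By [Ry] there is $M$ such that
$$\sum_{a\in\alpha_n}\|1_{T^na}v_a'\,g\circ v_a\|_{BV}\le M\|g\|_{BV}\qquad(n\ge1).\tag1$$
In particular $\widehat T^n1\le M$.

An ergodic RU map has a unique invariant probability $dP=h\,dm$. Its density $h$ has bounded variation, and $S:=[h>0]$ is open mod $m$. The map is *basic* if $S=X$, and *weakly mixing* if $P$ is. In the latter case it is exact, and there are $C>0$ and $r\in(0,1)$ with
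$$\Big\|\widehat T^ng-h\int g\,dm\Big\|_{BV}\le Cr^n\|g\|_{BV}\tag2$$
(see [Ry], [A-N]).

### Mixing coefficients of RU maps

These are the coefficients of the process of $\alpha$-symbols under $P$. For $a\in\alpha_k$ with $P(a)>0$, the conditional density of $T^kx$ given $x\in a$ is
$$f_a:=\frac{\widehat T^k(1_ah)}{P(a)}=\frac{1_{T^ka}v_a'\,h\circ v_a}{P(a)}.$$
Since $P(A\cap T^{-(n+k)}B)=\int_B\widehat T^{n+k}(1_Ah)\,dm$, we have
$$\phi_+(n)=\tfrac12\sup_a\|\widehat T^nf_a-h\|_1,\qquad\psi(n)=\sup_a\Big\|\frac{\widehat T^nf_a}h-1\Big\|_{L^\infty(S)},$$
$$\phi_-(n)=\sup_{k\ge1,\ A\in\sigma(\alpha_k)}\Big\|\frac{\widehat T^{n+k}(1_Ah)}h-P(A)\Big\|_{L^\infty(S)}.$$
We shall often use the identity
$$\widehat T^Nf_a=\sum_{b\in\alpha_N}P(ab|a)\,f_{ab}.\tag3$$

### Images and distortion

Let
$$\mathcal J:=\{T^ka:\ k\ge1,\ a\in\alpha_k,\ a\subset S\}.$$
For a basic map these are all the images, that is, the vertices of Hofbauer's diagram [H]. The map has *big images* if $\inf_{J\in\mathcal J}m(J)>0$.

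Let $\omega(n)$ be the supremum of the oscillation of $\log v_a'$ on $b\cap T^ka$, over all $k\ge1$, $a\in\alpha_k$ and $b\in\alpha_n$. The map has *bounded distortion* if $D:=e^{\omega(0)}<\infty$. If the functions $\log v_A'$ $(A\in\alpha)$ are uniformly Hölder continuous, then $\omega(n)\to0$ exponentially, by (U) and the chain rule.

We also need a weighted substitute for the length of an image:
$$\lambda_n(x):=\frac1{f_c(T^nx)}=\frac{P(c)\,|(T^n)'(x)|}{h(x)}\qquad(x\in c\in\alpha_n).$$

### AFU maps

An *AFU map* is a PM map which is a $C^2$ diffeomorphism on the closure of each $A\in\alpha$, satisfies (U), has $|T''|/(T')^2$ bounded, and satisfies
$$\{TA:A\in\alpha\}\ \text{ is finite}.\tag F$$
By [Z] (see [A-N, §0]), such a map is an RU map, $\inf_Sh>0$, and there is $K$ with $|v_a''|\le Kv_a'$ for all cylinders $a$. Thus $\omega(n)\le K\beta^{-n}$. By (F) and induction, the members of each $\alpha_N$ have finitely many images, so
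$$\eta_N:=\min_{b\in\alpha_N}m(T^Nb)>0.$$

### Earlier work

The main theorem of [A-N] has three parts:

* a weakly mixing RU map with $\inf_Sh>0$ is exponentially $\phi_-$-mixing;
* a basic, weakly mixing AFU map with big images is exponentially $\psi$-mixing;
* if $\alpha$ is finite and there are arbitrarily small images, then $\phi_+\equiv1$.

Sufficient conditions for $\psi$-mixing of some maps without (F) appear in [A-Z, §7]. For Japanese continued fractions, $\phi_+$-mixing fails for almost every parameter. This was proved in [N-N] for parameters above $\frac12$, and in [DKNN] in general.

## §1 Mixing coefficients of RU maps

**Theorem 1.** *Let $(X,T,\alpha)$ be a weakly mixing RU map.*

**(a)** *Either $\phi_-(n)=1$ for all $n$, or $\phi_-(n)\to0$ exponentially. The second case holds iff there are $N\ge1$ and $\delta>0$ such that*
$$\widehat T^N(h^2)\ge\delta h.\tag I$$

**(b)** *Either $\phi_+(n)=1$ for all $n$, or $\phi_+(n)\to0$. The second case holds iff there are $N\ge1$ and $\eta>0$ such that*
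$$P([\lambda_{k+N}\ge\eta]\,|\,a)\ge\tfrac12\qquad(k\ge1,\ a\in\alpha_k,\ P(a)>0).\tag{II}$$

*Suppose, in addition, that the distortion is bounded.*

**(c)** *The map is $\phi_+$-mixing iff there are $N\ge1$ and $\eta>0$ such that*
$$\sum_{b\in\alpha_N,\ m(T^N(b\cap J))\ge\eta}m(b\cap J)\ \ge\ \tfrac12m(J)\qquad(J\in\mathcal J).\tag{III}$$

**(d)** *Either $\psi(n)=\infty$ for all $n$, or $\psi(n)\to0$. The second case holds iff there are $N\ge1$ and $\Lambda<\infty$ such that*
$$\widehat T^N1_J\le\Lambda\,m(J)\,h\qquad(J\in\mathcal J).\tag{IV}$$

**(e)** *If the map is $\xi$-mixing, where $\xi=\phi_+$ or $\psi$, then for each $\gamma\in(0,1)$ there is $\theta\in(0,1)$ with*
$$\xi(n)=O\big(\theta^n+\omega([\gamma n])\big).$$

For AFU maps the criteria involve only the lengths and positions of intervals.

**Theorem 2.** *Let $(X,T,\alpha)$ be a weakly mixing AFU map, not necessarily basic.*

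**(a)** *It is $\phi_+$-mixing iff there is $N$ such that, for every $J\in\mathcal J$, the members of $\alpha_N$ contained in $J$ cover at least half of $J$. In this case $\phi_+(n)\to0$ exponentially.*

**(b)** *It is $\psi$-mixing iff there is $N$ such that, for every $J\in\mathcal J$, no member of $\alpha_N$ meeting $J$ is longer than $J$. In this case $\psi(n)=O(r^n)$.*

**(c)** *Big images imply $\psi$-mixing. Big images, $\psi$-mixing and $\phi_+$-mixing are equivalent under the following condition, which holds whenever $\alpha$ is finite:*

**(E)** *For each $A\in\alpha$, each endpoint $e$ of $TA$ and each $N$, some member of $\alpha_N$ contains all points of $TA$ sufficiently close to $e$.*

### Remarks

1) If $\inf_Sh>0$, then (I) holds. Example 1 satisfies (I) with $\inf_Sh=0$, and (I) fails in Example 2.

2) Remark 2 of [A-N] asks the following. If all images have length at least $\eta>0$, is $m(T^ka\cap S)$ bounded below over the $a\in\alpha_k$, $k\ge1$, with $P(a)>0$? The answer is yes, for every weakly mixing RU map. By Lemma 3(ii) below, $T^ka\cap S$ contains an image, so its measure is at least $\eta$.

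3) For finite $\alpha$, the proof of Theorem 1(b) shows that $\phi_+$-mixing is equivalent to uniform integrability of the family $\{f_a\}$.

4) Bounded distortion cannot be omitted from Theorem 1(c) or (d) (Example 1). The term in $\omega$ cannot be omitted from Theorem 1(e) (Example 3). Without (E), the three properties in Theorem 2(c) are distinct (Example 4).

5) For $\psi$-mixing with unbounded distortion we have no criterion beyond the two-sided bound in (B2).

### Proof of theorem 1

Take $h$ right continuous. Call a cylinder $a$ *regular* if $\inf_ah>0$ and $\bigvee_ah\le\inf_ah$. A regular cylinder lies in $S$, and its subcylinders are regular.

**Lemma 3.**

**(i)** *The total $P$-measure of the regular members of $\alpha_n$ tends to $1$.*

**(ii)** *Each $f_a$ is a countable convex combination of densities $f_c$, with $c$ regular and equal to $a$ or of the form $c'a$.*

*If the distortion is bounded, then the following also hold.*

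**(iii)** *For regular $a$ with image $J$,*
$$\frac{1_J}{2D\,m(J)}\le f_a\le\frac{2D\,1_J}{m(J)}.\tag4$$

**(iv)** *Let $J\in\mathcal J$ and let $E$ be a Borel set. If $m(E\cap J')\le\kappa\,m(J')$ for every image $J'\subset J$ of a regular cylinder, then $m(E\cap J)\le2\kappa\,m(J)$.*

*Proof.* (i) At $P$-almost every point, $h$ is positive and continuous. The variation of $h$ on shrinking neighbourhoods of such a point tends to $0$.

(ii) Since $\widehat Th=h$, we have $P(a)f_a=\sum_{A\in\alpha}P(Aa)f_{Aa}$. Apply this identity to $a\in\alpha_k$ if $a$ is not regular, then to each irregular term obtained, and so on. After $j$ steps, the remaining irregular terms correspond to distinct irregular members of $\alpha_{k+j}$. Their total mass tends to $0$ by (i).

(iii) On $J$ we have $\sup f_a\le2D\inf f_a$, and $f_a$ has integral $1$.

(iv) Let $J$ be the image of $a\subset S$, so that $J=[f_a>0]$. By (ii), $J$ is a countable union of images $J_i\subset J$ of regular cylinders. Every finite family of intervals has a subfamily with the same union which covers no point more than twice. Hence $m(E\cap\bigcup_{i\le n}J_i)\le2\kappa\,m(J)$ for every $n$. ∎

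All our rates come from the next observation, which is Doeblin's argument for Markov chains with an error term added. Call a sequence *$\omega$-small* if, for each $\gamma\in(0,1)$, it is $O(\theta^n+\omega([\gamma n]))$ for some $\theta\in(0,1)$.

**Lemma 4.** *Let $p\in(0,1)$ and $N\ge1$. Suppose that, for large $n$, the sequence $x(n)\ge0$ is bounded and*
$$x(n+N)\le(1-p)x(n)+y(n).$$
*If $y\ge0$ is exponentially small, or $\omega$-small, then so is $x$.*

*Proof.* Fix $\gamma\in(0,1)$ and iterate the inequality $t=[(1-\gamma)n/N]$ times. For large $n$ this gives
$$x(n)\le(1-p)^tx(n-tN)+p^{-1}\sup_{i\ge\gamma n}y(i).$$
Both claims follow, since $\omega$ is nonincreasing and $\gamma$ is arbitrary. ∎

**Proof of theorem 1(a).** Define $Qu:=\widehat T(uh)/h$ on $L^\infty(S)$. This operator is positive, $Q1=1$, and (I) says that $Q^Nh\ge\delta$.

Assume (I), and let $G:=[h\ge\delta/2]$. Since $h\le\delta/2+\|h\|_\infty1_G$, we have
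$$Q^N1_G\ge p_0:=\frac{\delta}{2\|h\|_\infty}.\tag5$$
Every $u\in L^\infty(S)$ satisfies $|u|\le\|u\|_\infty1_{S\setminus G}+\frac2\delta\|uh\|_\infty$. Therefore
$$\|Q^Nu\|_\infty\le(1-p_0)\|u\|_\infty+\tfrac2\delta\|uh\|_\infty.\tag6$$

Take $u=Q^{n+k}1_A-P(A)$ with $A\in\sigma(\alpha_k)$. By (1), $\|\widehat T^k(1_Ah)\|_{BV}\le M\|h\|_{BV}$. So (2) gives $\|uh\|_\infty\le CM\|h\|_{BV}r^n$; this estimate is from [A-N, Lemma 2]. Now (6) yields
$$\phi_-(n+N)\le(1-p_0)\phi_-(n)+O(r^n),$$
and Lemma 4 gives exponential decay.

Conversely, suppose that $\phi_-(n)=1-\kappa<1$ for some $n$. By Lemma 3(i) there is a finite union $A$ of regular members of some $\alpha_k$ with $P(A)\ge1-\kappa/2$. Then $Q^{n+k}1_A\ge\kappa/2$, and so
$$Q^{n+k}h\ge\tfrac\kappa2\inf_Ah>0.$$
This is (I). ∎

**Proof of theorem 1(b).** The alternative is (B1).

Assume (II). For $a\in\alpha_k$ with $P(a)>0$, put
$$u:=\sum_{b\in\alpha_N}P(ab|a)\,f_{ab}1_{[f_{ab}\le1/\eta]}.$$
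Then $u\le1/\eta$, and $u\le\widehat T^Nf_a$ by (3). Moreover $u$ vanishes off $S$, and $\int u\,dm\ge\frac12$ by (II).

Choose $\tau\in(0,1/\eta]$ with $m([0<h<\tau])\le\eta/4$. Then $\int_{[h\ge\tau]}u\,dm\ge\frac14$, and $\min(u,h)\ge\tau\eta u$ on $[h\ge\tau]$. Hence
$$\int\min(\widehat T^Nf_a,h)\,dm\ge\tau\eta/4$$
for every $a$. Thus $\phi_+(N)<1$, and (B1) applies.

Now assume $\phi_+$-mixing. We show that for each $\varepsilon>0$ there are $N$ and $\eta>0$ with
$$P([\lambda_{k+N}<\eta]\,|\,a)\le4\varepsilon\qquad(k\ge1,\ a\in\alpha_k,\ P(a)>0).\tag7$$
Taking $\varepsilon=\frac18$ then gives (II).

Choose $N$ with $\phi_+(N)\le\varepsilon$, and a finite union $Y$ of members of $\alpha_N$ with $P(Y)\ge1-\varepsilon$. The map $T^N$ is absolutely continuous on each of these members. So there is $\eta>0$ such that $P(T^NE)\le\varepsilon$ whenever $E\subset Y$ and $m(E)\le\eta$.

For any cylinder $c$ with $P(c)>0$, the set $E_c:=Y\cap[f_c>1/\eta]$ has $m(E_c)\le\eta$. Consequently
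$$\int_{E_c}f_c\,dm\le\int_{T^NE_c}\widehat T^Nf_c\,dm\le P(T^NE_c)+\phi_+(N)\le2\varepsilon.$$
By (3), the left side of (7) equals
$$\sum_bP(ab|a)\int_{[f_{ab}>1/\eta]}f_{ab}\,dm\ \le\ 2\varepsilon+\int_{X\setminus Y}\widehat T^Nf_a\,dm\ \le\ 4\varepsilon.\qquad∎$$

When $\alpha$ is finite we may take $Y=X$, and this gives Remark 3.

**Proof of theorem 1(c).** Assume $\phi_+$-mixing, and take $\varepsilon,N,\eta$ as in (7). For an interval $J$, let $E(J)$ be the union of the sets $b\cap J$, $b\in\alpha_N$, for which $m(T^N(b\cap J))<\eta/(2D)$.

Let $J'$ be the image of a regular $a\in\alpha_k$. If $b$ contributes to $E(J')$, then (4), applied to $ab$, shows that $\lambda_{k+N}<\eta$ on $ab$. So $\int_{E(J')}f_a\,dm\le4\varepsilon$, and (4) gives $m(E(J'))\le8D\varepsilon\,m(J')$.

If $J'\subset J$, then $E(J)\cap J'\subset E(J')$. Lemma 3(iv) therefore gives
$$m(E(J))\le16D\varepsilon\,m(J)\qquad(J\in\mathcal J).$$
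This proves (III), even with any number less than $1$ in place of $\frac12$.

Conversely, assume (III), and let $a$ be regular. Call $b\in\alpha_N$ *good* if the image of $ab$ has length at least $\eta$. By (4),
$$\sum_{b\text{ good}}P(ab|a)\ge p:=\frac1{4D}.\tag8$$
Let $b$ be good, and let $I$ be the image of $ab$. Then $f_{ab}\ge1_I/(2D)$ by (4), and $\widehat T^n1_I\ge\eta h-3Cr^n$ by (2).

Given $\tau>0$, choose $n$ with $3Cr^n\le\eta\tau/2$. Then (3) and (8) give
$$\widehat T^{N+n}f_a\ge\frac{p\eta}{4D}\,h\,1_{[h\ge\tau]}.\tag9$$
By Lemma 3(ii), (9) holds for every $a$ with $P(a)>0$. For small $\tau$ it shows that $\phi_+(N+n)<1$, and (B1) applies. ∎

**Proof of theorem 1(d).** We first show that, for given $N$, (IV) holds with some $\Lambda$ iff $\psi(N)<\infty$.

If (IV) holds, then $\widehat T^Nf_a\le2D\Lambda h$ for regular $a$, by (4). The same bound holds for all $a$ by Lemma 3(ii), so $\psi(N)<\infty$.

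Conversely, suppose that $\widehat T^Nf_a\le\Lambda'h$ for all $a$. For every Borel set $B$ and every image $J'$ of a regular cylinder, (4) gives
$$m(J'\cap T^{-N}B)\le2D\Lambda'P(B)\,m(J').$$
Lemma 3(iv), with $E=T^{-N}B$, gives (IV) with $\Lambda=4D\Lambda'$.

It remains to deduce $\psi$-mixing from the bound $\widehat T^Nf_a\le\Lambda'h$. This bound says that $P(A\cap B)\le\Lambda'P(A)P(B)$ for the events occurring in $\psi(N)$. Hence
$$\phi_\pm(N)\le1-1/\Lambda'<1.$$
By (a), (5) holds for some exponent $N_0$ and some $G=[h\ge\delta/2]$. By (b) and (c), (9) holds with $\tau=\delta/2$. So there are $n\ge N$ and $\kappa>0$ with $\widehat T^nf_a/h\ge\kappa1_G$ for all $a$. Applying $Q^{N_0}$ gives
$$\kappa p_0\le\widehat T^{n+N_0}f_a/h\le\Lambda'\quad\text{on }S,$$
and (B2) applies. ∎

**Proof of theorem 1(e).** In both cases the map is $\phi_+$-mixing, so (III) holds for some $N$ and $\eta$. Put
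$$y(n):=\sup\{\|\widehat T^nf_c-h\|_\infty:\ c\text{ regular, with image of length}\ge\eta\}.$$
We claim that $y$ is $\omega$-small.

Let $c$ be such a cylinder, with image $I$. Write $f_c=Hw$, where
$$H:=\frac{1_I\,h\circ v_c}{\inf_ch},\qquad w:=\frac{v_c'\inf_ch}{P(c)}.$$
By regularity and (4), $\|H\|_{BV}\le7$ and $w\le f_c\le2D/\eta$ on $I$.

For $1\le j<n$, let $w_j$ be equal to $\inf_{b\cap I}w$ on each $b\cap I$, $b\in\alpha_j$. Then
$$0\le f_c-Hw_j\le\omega(j)f_c.$$
Put $g:=\widehat T^j(Hw_j)$. Since $w_j$ is constant on each $b\cap I$, (1) gives $\|g\|_{BV}\le14DM/\eta$. Also $1-\omega(j)\le\int g\,dm\le1$. Using (2) and $\widehat T^n1\le M$, we obtain
$$\|\widehat T^nf_c-h\|_\infty\le\frac{14CDM}\eta\,r^{n-j}+\omega(j)\Big(\|h\|_\infty+\frac{2DM}\eta\Big).$$
The choice $j=[\gamma n]$ proves the claim.

For $q=1,\infty$, let $\chi_q(n):=\sup_a\|\widehat T^nf_a-h\|_q$. By Lemma 3(ii), the supremum may be restricted to regular $a$. Splitting (3) into good terms and the rest, and using (8), we get
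$$\chi_q(n+N)\le(1-p)\chi_q(n)+y(n).$$
Since $\chi_1=2\phi_+$ is bounded, Lemma 4 shows that $\phi_+$ is $\omega$-small.

If the map is $\psi$-mixing, then $\chi_\infty(n)\le\|h\|_\infty\psi(n)$ is bounded for large $n$, so $\chi_\infty$ is $\omega$-small too. Moreover (I) holds, with some exponent $N_0$. Taking $u=\widehat T^nf_a/h-1$ in (6) gives
$$\psi(n+N_0)\le(1-p_0)\psi(n)+\tfrac2\delta\chi_\infty(n).$$
A last application of Lemma 4 finishes the proof. ∎

### Proof of theorem 2

**Lemma 5.** *Let $a\in\alpha_k$. There is $i\le k$ such that $a\in\alpha_i$ and $m(T^ia)\le m(T^ka)$, and such that $T^ia$ has the following property. For some $A\in\alpha$, it is contained in $TA$ and has an endpoint $\lim_{x\to z,\,x\in A}Tx$, where $z$ is an endpoint of $A$ interior to $X$.*

*Proof.* This is clear for $k=1$. For $k>1$, write $a=a'A$ with $a'\in\alpha_{k-1}$ and $A\in\alpha$.

If $T^{k-1}a'\subset A$, then $a=a'$ and $m(T^{k-1}a)\le m(T^ka)$, and we use induction. Otherwise an endpoint $z$ of $A$ is interior to $T^{k-1}a'$, and we take $i=k$. ∎

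**Proof of theorem 2(a).** The stated condition implies (III), with $\eta=\eta_N$.

Conversely, assume $\phi_+$-mixing. As shown above, (III) then holds with $\frac34$ in place of $\frac12$. Let $b$ occur in the sum in (III), and let $I=T^N(b\cap J)$.

At most two members of $\alpha_j$ meet $I$ without lying in it. Their preimages occupy a proportion at most $2D\beta^{-j}/\eta$ of $b\cap J$. The rest of $b\cap J$ consists of members of $\alpha_{N+j}$ contained in $J$. Choose $j$ so that this proportion is at most $\frac14$. Then the members of $\alpha_{N+j}$ contained in $J$ cover at least $\frac9{16}$ of $J$.

The rate follows from Theorem 1(e). ∎

**Proof of theorem 2(b).** For $b\in\alpha_N$ we have
$$m(b)/D\le v_b'\le D\,m(b)/\eta_N\quad\text{on }T^Nb.$$
Let $\ell(J)$ be the greatest length of a member of $\alpha_N$ meeting $J$. At most two such members are not contained in $J$, so
$$\frac{\ell(J)}D\le\|\widehat T^N1_J\|_\infty\le\frac D{\eta_N}\big(m(J)+2\ell(J)\big).$$
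The function $\widehat T^N1_J$ vanishes off $S$, and $h$ is bounded away from $0$ and $\infty$ on $S$. So (IV) holds for this $N$ iff $\sup_J\ell(J)/m(J)<\infty$.

For $b'\in\alpha_j$ we have $m(bb')\le D\beta^{-j}m(b)/\eta_N$. Hence a finite supremum becomes at most $1$ when $N$ is increased sufficiently. This proves the criterion.

For the rate, let $N$ be as in the criterion, and let $a$ be regular with image $J$. The factorization $f_a=Hw$, together with $|w'|\le Kw$, gives $\|f_a\|_{BV}=O(1/m(J))$.

The term of $\widehat T^Nf_a$ belonging to $b\in\alpha_N$ has $BV$ norm $O(m(b)\|f_a\|_{BV})$. It vanishes unless $b$ meets $J$, and the $b$ which meet $J$ have total length at most $3m(J)$. So $\|\widehat T^Nf_a\|_{BV}$ is bounded uniformly in $a$. Now (2), Lemma 3(ii) and $\inf_Sh>0$ give $\psi(n)=O(r^n)$. ∎

**Proof of theorem 2(c).** Big images imply the condition in (b), because $m(b)\le\beta^{-N}$ for $b\in\alpha_N$. Also, $\psi$-mixing always implies $\phi_+$-mixing.

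Assume (E) and $\phi_+$-mixing, and take $N$ as in (a). By (E) and (F) there is $\eta>0$ with the following property. Every subinterval of a set $TA$ which shares an endpoint with $TA$ and has length less than $\eta$ is properly contained in a member of $\alpha_N$.

Such an interval contains no member of $\alpha_N$, so by (a) it does not belong to $\mathcal J$. By Lemma 5, every member of $\mathcal J$ therefore has length at least $\eta$. ∎

## §2 Examples

In Examples 1–4, $m(T^nc)\to1$ for every cylinder $c$. The support of an invariant density of any power of $T$ is forward invariant under that power and contains a cylinder, so it equals $X$. As the tail of an RU map is finite and cyclic on each ergodic component [Ry], these maps are basic and weakly mixing.

### Example 1: full branches without $\phi_+$-mixing

Let $Tx=\sqrt{\{3x\}}$. The inverse branches are $v_i(x)=(i+x^2)/3$ for $i=0,1,2$, so $T$ is an RU map and $\mathcal J=\{X\}$.

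From $h=\widehat Th$ we get $h(x)\le2\|h\|_\infty x$. If $c$ is regular, then
$$h\ge(\inf_ch)\,(v_c\circ v_1)'\ge\mathrm{const}\cdot x.$$
Thus $h\asymp x$. It follows that
$$\widehat T(h^2)\ge v_1'\,(h\circ v_1)^2\ge\delta h$$
for some $\delta>0$. So $T$ is exponentially $\phi_-$-mixing, although $\inf h=0$.

Conditions (III) and (IV) both hold, the latter because $\widehat T1=2x$. However, the leftmost $a\in\alpha_k$ has $v_a(x)=3(x/3)^{2^k}$, and hence
$$\int_0^tf_a\,dm=O\big(t^{2^{k+1}}\big).$$
These densities concentrate at the fixed point $1$ as $k\to\infty$. For each $n$ the same is true of $\widehat T^nf_a$. Thus $\phi_+\equiv1$.

### Example 2: big images without $\phi_-$-mixing

For $j\ge0$, let $T$ map $I_j=(2^{-j-1},2^{-j})$ affinely onto $(2^{-j-2},1)$. This is a Markov RU map with $\omega\equiv0$, and all its images have length at least $\frac34$. By Theorem 1(c) and (e), it is exponentially $\phi_+$-mixing.

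Let $A=I_0\cup\dots\cup I_\ell$. Then $T^{n+1}A$ misses $I_{\ell+n+2}$, so $\phi_-(n)\ge P(A)$. Letting $\ell\to\infty$ gives $\phi_-\equiv1$.

Thus big images do not imply $\psi$-mixing without (F). For Markov shifts, this kind of asymmetry is familiar from [K-O] and [Sa].

### Example 3: arbitrarily slow mixing

Fix integers $0=n_0<n_1<n_2<\cdots$, and put
$$w_j:=\frac{2^{-j}(2j)^{-n_j}}{100}\quad(j\ge1),\qquad w_0:=\tfrac12-\sum_{j\ge1}w_j.$$
We define two increasing full branches $(j,\pm)$ of each *level* $j\ge0$, placed from left to right in order of level. Their inverses have derivatives
$$v'_{(0,\pm)}=w_0,\qquad v'_{(j,\pm)}=w_j(1\pm2^{-j}1_{E_j})\quad(j\ge1).$$
Here $E_j$ is the set of points whose first $n_j$ symbols have level less than $j$ and whose next symbol is $(0,+)$. This set is determined by the branches of lower level, and it consists of at most $(2j)^{n_j}$ intervals. So the construction gives an RU map with $h=1$ and $\mathcal J=\{X\}$.

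Expand $\log v_a'$ by the chain rule. A term of level $j$ can be nonconstant only if all later symbols of $a$ have level less than $j$. Thus there is at most one nonconstant term of each level $j\ge1$. It is constant on the members of $\alpha_{n_j+1}$, and its oscillation is at most $2^{1-j}$. Hence $\omega(0)\le2$, and
$$\omega(n)\le2^{2-j}\qquad(n_{j-1}<n\le n_j).$$
By Theorem 1(d), $T$ is $\psi$-mixing.

On the other hand, invariance of $m$ gives
$$m(E_j)\ge w_0-2n_j\sum_{i\ge j}w_i\ge0.47.$$
Put $\mu=2^{-j}m(E_j)\le\frac14$. Conditioning on the symbol $(j,+)$ changes the probability that $(0,+)$ occurs $n_j+1$ steps later from $w_0$ to $(w_0+\mu)/(1+\mu)$. Therefore
$$\phi_+(n)\ge\frac{\mu(1-w_0)}{1+\mu}\ge2^{-j-3}\ge\frac{\omega(n)}{32}\qquad(n_{j-1}<n\le n_j).$$
Since the $n_j$ are arbitrary, $\phi_+(n)$ and $\psi(n)$ can tend to $0$ as slowly as we please.

### Example 4: AFU maps with small images

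Let $t_0=\frac23$ and $t_1=\frac13>t_2>\cdots$, with $t_j\to0$. For $j\ge0$, let $T$ map $A_j=(t_{j+1},t_j)$ affinely and increasingly onto $(0,1)$.

Let $y\in A_0$ be the point whose itinerary through the $A_j$ is
$$0;\ \ 1,0;\ \ 2,1,0;\ \ 3,2,1,0;\ \dots$$
Let $T$ map $(\frac23,1)$ affinely and increasingly onto $(0,y)$. This is an AFU map. Its images are $X$ and the intervals $(0,y_n)$, where $y_n=T^ny$. Since $\inf y_n=0$, it does not have big images.

**(i)** Take $t_j=2^{1-j}/3$. If $y_n\in A_j$, then every member of $\alpha$ meeting $(0,y_n)$ has length at most $t_{j+1}<y_n$. By Theorem 2(b), *$T$ is exponentially $\psi$-mixing.*

**(ii)** Take $t_{j+1}=2t_j^2$ for $j\ge1$. We claim that $y_n\in A_j$ implies $y_n\le2t_{j+1}$. This is clear for $j=0$. For $j\ge1$ we have $y_{n+1}\in A_{j-1}$, so by induction
$$y_n\le t_{j+1}+t_jy_{n+1}\le t_{j+1}+2t_j^2=2t_{j+1}.$$
Thus the $A_i$ with $i>j$ cover at least half of $(0,y_n)$, and Theorem 2(a) applies.

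Now fix $N$, and let $y_n\in A_j$ with $j\ge N$. The member $b$ of $\alpha_N$ containing $y_n$ satisfies
$$m(b)\ge3^{-N}\prod_{i=j-N+1}^jt_i,\qquad\text{whereas}\qquad y_n\le2t_{j+1}=2^{N+1}t_{j-N+1}\prod_{i=j-N+1}^jt_i.$$
So $y_n/m(b)\to0$ as $j\to\infty$, and the condition in Theorem 2(b) fails. *This map is exponentially $\phi$-mixing in both directions, but $\psi\equiv\infty$.*

### "Japanese" continued fractions

For $s\in(0,1)$ and $0\ne x\in[s-1,s]$, let
$$T_sx:=\frac1{|x|}-\Big[\frac1{|x|}+1-s\Big].$$
This is a basic, weakly mixing AFU map of $[s-1,s]$ (see [A-N, §2] and [L-M]). Its partition accumulates only at $0$. Every partition point interior to the domain is sent to $s-1$ or $s$ by the adjacent branches.

The next result is an analogue of Schmeling's theorem [S] on $\beta$-shifts with specification. The assertion that $\mathcal S$ is null is due to [N-N] and [DKNN]; the proof here is different, and also gives meagreness.

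**Proposition 6.** *Let $\mathcal S$ be the set of $s\in(0,1)$ for which $T_s$ has big images.*

**(a)** *If $s\in\mathcal S$, then $T_s$ is exponentially $\psi$-mixing. If $s\notin\mathcal S$, then $\phi_+\equiv1$.*

**(b)** *$\mathcal S$ is meagre and has Lebesgue measure zero.*

**(c)** *$\mathcal S$ has Hausdorff dimension $1$ in every subinterval of $(0,1)$.*

*Proof.* By induction, the endpoints of all images lie on the orbits of $s-1$ and $s$.

**(a)** For rational $s$ these orbits are finite, because denominators do not increase along them. So $s\in\mathcal S$. For irrational $s$, the one-sided orbits of the endpoints consist of irrationals and never reach $0$, so (E) holds. Theorems 1(b) and 2 now apply.

**(b)** Fix $\eta\in(0,1)$, and let $\mathcal S_\eta$ be the set of irrational $s$ for which all images have length at least $\eta$. Fix $s\in\mathcal S_\eta$, and write $T=T_s$.

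Every interval contains cylinders with full image, of both orientations. To see this, take a cylinder $c$ in the interval. By (2) and $\inf h>0$, $T^kc$ is the whole domain for large $k$. The members of $\alpha_k$ in $c$ have finitely many images, so one of these images contains an interval $(0,\varepsilon)$. This interval contains a full decreasing branch, which we append once or twice.

We may therefore choose finitely many cylinders $b_i\in\alpha_{k_i}$ with full image, such that every interval of length at least $\eta/(2D)$ contains one of each orientation. Let
$$W_i:=\{x\in b_i:\ s-\eta/2\le T^{k_i}x\le s-\eta/4\}.$$
These are compact intervals. There is $d>0$ such that $T^jW_i\subset[s-1+d,s)$ for all $i$ and all $0\le j\le k_i$.

Let $a_n=(s-1,s-1+\delta_n)$ be the leftmost member of $\alpha_n$, with $n$ large. The left half of $a_n$ is mapped by $T^n$ onto an interval of length at least $\eta/(2D)$. Choose $b_i$ in this interval so that $T^{n+k_i}$ is increasing on $a_nb_i$. Put $W=v_{a_n}(W_i)$. Then
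$$m(W)\ge\delta_n\min_im(W_i)/D.$$

Take $x=s-1+t\in W$, so that $0<t\le\delta_n/2$, and put $s'=s+t$. We claim that
$$T^jx\in(s'-1,s')\qquad(1\le j\le n+k_i).$$
Only the lower bound needs proof. For $j\le n$ it holds because $x$ is at distance at least $t$ from the ends of $a_n$, and $T^j$ expands $a_n$. For $j>n$ it holds because $t<d$.

It follows that $x=s'-1$ has the same first $n+k_i$ digits under $T_{s'}$ as under $T_s$. So the leftmost $T_{s'}$-cylinder of order $n+k_i$ is mapped increasingly into $(s-\eta/2,s')$. This interval has length less than $\eta$, so $s'\notin\mathcal S_\eta$.

Thus, for all large $n$, the interval $(s,s+\delta_n)$ contains a subinterval of fixed relative length which misses $\mathcal S_\eta$. Hence $\mathcal S_\eta$ is nowhere dense and has no density points, so it is null. Finally, $\mathcal S$ is the union of a countable set and the sets $\mathcal S_{1/n}$, $n\ge2$.

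**(c)** Let $s$ be irrational, and put
$$\rho:=\max(s,1-s),\qquad\kappa:=(1-\rho^2)^{-1},\qquad\nu(s):=\liminf_{q\to\infty}\,\min_{p\in\mathbb Z}q^2|s-p/q|.$$
We claim that $s\in\mathcal S$ if some rational $p/q$ satisfies
$$\kappa|s-p/q|<\tfrac12\qquad\text{and}\qquad\tfrac32q^2|s-p/q|<\nu(s).\tag{10}$$
By Lemma 5, it suffices to show that neither $s$ nor $s-1$ is a limit point of $y_n=T_s^ne$, for $e\in\{s-1,s\}$.

Write $e=V_n(y_n)$, where $V_n$ is the composition of the inverse Möbius branches along the orbit. Its matrix lies in $GL_2(\mathbb Z)$. Let $g_n$ be its denominator, an affine function with integer coefficients, so that $|V_n'|=g_n^{-2}$.

The inverse branch taking $y_{i+1}$ to $y_i$ has $|v'|=y_i^2$ and $|v''/v'|=2|y_i|$ at $y_{i+1}$. The chain rule gives
$$|g_n(y_n)|\ge\rho^{-n},\qquad|g_n'/g_n|(y_n)=\tfrac12|V_n''/V_n'|(y_n)\le\kappa.$$

Suppose that $y_n\to s$ along a subsequence. By (10), along this subsequence we eventually have
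$$\tfrac12\le|g_n(p/q)/g_n(y_n)|\le\tfrac32.$$
So $V_n(p/q)=p'/q'$, where $q'=q|g_n(p/q)|\to\infty$, and
$$q'^2\Big|e-\frac{p'}{q'}\Big|=q^2\Big|y_n-\frac pq\Big|\cdot\Big|\frac{g_n(p/q)}{g_n(y_n)}\Big|\le\tfrac32q^2\Big|y_n-\frac pq\Big|.$$
Since $\nu(e)=\nu(s)$, this contradicts (10). The case $y_n\to s-1$ is the same, with $p/q-1$ in place of $p/q$. This proves the claim.

Now take any interval in $(0,1)$. Choose a word $w$ whose regular continued fraction cylinder has closure inside that interval, and let $p/q=[0;w]$. Consider the numbers
$$s=[0;w,2Q+4,d_1,d_2,\dots]\qquad(1\le d_i\le Q).$$
They satisfy
$$q^2|s-p/q|<\frac1{2Q+4},\qquad\nu(s)\ge\frac1{Q+2},$$
and $\kappa$ is bounded on the cylinder of $w$. So (10) holds for all of them when $Q$ is large.

These numbers form a Möbius image of the set of continued fractions with all digits at most $Q$. By Jarník's theorem [J], the dimension of that set tends to $1$ as $Q\to\infty$. ∎
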